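\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\title{The Isospectrality Problem for Narain Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}

A closed string moving on a flat $c$-dimensional torus, in the presence of a constant B-field, is governed by a conformal field theory of central charge $c$. By the work of Narain \cite{narain1} \cite{narain2}, this theory is encoded in its lattice of momenta, an even unimodular lattice $\Lambda \subset \R^{c,c}$. Lattices which differ by independent orthogonal transformations of the left and right momenta give the same theory. The resulting moduli space is:
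\begin{equation}
\mathcal{M}_c \ = \ O(c,c;\Z) \backslash O(c,c) / O(c) \times O(c).
\end{equation}
The basic observable attached to a point of $\mathcal{M}_c$ is the torus partition function:
\begin{equation}
\label{partition}
Z_{\Lambda}(\tau) = \frac{\Theta_{\Lambda}(\tau)}{|\eta(\tau)|^{2c}}, \qquad
\Theta_{\Lambda}(\tau) = \sum_{(p_L,p_R) \in \Lambda} e^{\pi i \left( \tau |p_L|^2 - \bar{\tau} |p_R|^2 \right)}.
\end{equation}
It records the energies and spins of all states, and it is the object constrained by the modular bootstrap. The problem we address is to decide for which $c$ the function $Z_\Lambda$ determines the point of $\mathcal{M}_c$.

For positive definite lattices the corresponding problem is classical. Milnor \cite{milnor} pointed out an isospectral pair of rank sixteen. Schiemann found a pair of rank four \cite{schiemann1} and proved that there is none of rank three \cite{schiemann2}. Continuous families of rank four were given by Conway and Sloane \cite{cs}.

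Much less is known for Narain lattices. Here an isospectral pair has to match two quadratic forms at once, and one of them is required to be even and unimodular. The smallest examples that we know of in the literature are due to Dymarsky and Shapere, who studied a finite subset of $\mathcal{M}_c$ defined by quantum stabilizer codes. Their classification of the codes gives:

\begin{teo} {\rm (\cite{ds})}
\label{known}
For $c \leq 6$, inequivalent code theories have different partition functions. For $c=7$ there are two inequivalent code theories with the same partition function.
\end{teo}

\noindent They also found larger isospectral sets for $8 \leq c \leq 11$, and asked for a mechanism accounting for the growing number of coincidences. The examples with $c=7,8$ were later separated by their genus-two partition functions \cite{hkm}. These results leave the problem open, on the full moduli space, for $2 \leq c \leq 6$. Our purpose is to settle it.

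Section \ref{review} recalls the explicit models of $\mathcal{M}_2$ and $\mathcal{M}_3$ which come from the exceptional isogenies of Lie groups. These models were recently used by Chu and Jung \cite{cj} and by Mehra \cite{mehra} in order to study the lowest non-zero energy. (A sequel concerned in part with spectral recovery is announced in \cite{mehra}. We have not seen it.) In section \ref{two} we compare the states of spin zero with those of spin $\pm 1$ and obtain:

\begin{teo}
\label{mainA}
A Narain lattice of signature $(2,2)$ is determined, up to $O(2)\times O(2)$, by the energies and multiplicities of its vectors of spin $0$, $1$ and $-1$.
\end{teo}

\noindent No genericity or rationality assumption is involved. In section \ref{three} we show that the situation changes as soon as $c=3$. Let $x \mapsto \bar{x}$ be the Galois conjugation of $\Z[\sqrt2]$ and set:
\begin{equation}
\label{mpm}
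M_{\pm} \ = \ \left\{ (x,y) \in \Z[\sqrt2]^2 \ \big\vert \ y \equiv (1+\sqrt2)\,x \pm \bar{x} \ \ ({\rm mod}\ 4) \right\}.
\end{equation}
For $t \in \R_{>0}^4$, the quadratic form $t_1x^2+t_2\bar{x}^2+t_3y^2+t_4\bar{y}^2$ turns $M_\pm$ into Euclidean lattices of rank four. Their exterior squares, rescaled to covolume one, are Narain lattices $\Lambda_{\pm}(t)$ of signature $(3,3)$. They depend only on the three ratios of the $t_i$.

\begin{teo}
\label{mainB}
For every $t$, the lattices $\Lambda_+(t)$ and $\Lambda_-(t)$ have the same partition function. For $t$ in a dense open set they are inequivalent, even if the exchange of left and right momenta is allowed.
\end{teo}

\noindent Thus $Z_\Lambda$ separates the points of $\mathcal{M}_c$ exactly when $c \leq 2$. Direct sums of the above pairs produce continuous families of $2^{\lfloor c/3 \rfloor}$ mutually isospectral theories, which gives one mechanism of the kind requested in \cite{ds}. The construction belongs to the circle of ideas of Sunada \cite{sunada} and of \cite{cs}. One uses isometries which do not preserve the lattices in question, but relate them to commensurable lattices.

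\section{Review of the Narain Moduli Space}
\label{review}

\subsection{Lattices and Spectra}

Let $\R^{c,c} = \R^c \oplus \R^c$. The {\bf energy} and the {\bf spin} of a vector $p=(p_L,p_R)$ are:
$$ \Delta(p) = \tfrac12 \left( |p_L|^2+|p_R|^2 \right), \qquad
J(p) = \tfrac12 \left( |p_L|^2-|p_R|^2 \right). $$

\begin{dfn}
A {\bf Narain lattice} is a lattice $\Lambda \subset \R^{c,c}$ of rank $2c$ which is even and unimodular for the form $2J$. Two Narain lattices are {\bf equivalent} if they differ by an element of $O(c)\times O(c)$, that is, if some group isomorphism between them preserves $\Delta$ and $J$. The {\bf parity image} of $\Lambda$ is obtained by exchanging $p_L$ and $p_R$. Two lattices are {\bf equivalent up to parity} if one is equivalent to the other or to its parity image.
\end{dfn}

\noindent The term of $(\ref{partition})$ associated to $p$ is $\exp\left(2\pi i J(p) \re\tau - 2\pi \Delta(p) \im\tau\right)$. By the uniqueness of Fourier and Dirichlet expansions, knowing $Z_\Lambda$ amounts to knowing, for each integer $n$, the multiset of energies of the vectors of spin $n$. Lattices with the same $Z_\Lambda$ are called {\bf isospectral}.

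For $c=1$, every Narain lattice is equivalent to $\Z^2$ with $J=mn$ and $2\Delta = m^2R^2+n^2/R^2$, for some $R \geq 1$. The lowest positive energy is $1/(2R^2)$, and this determines the lattice.

\subsection{Signature $(2,2)$}
\label{model2}

There is a unique even unimodular lattice of signature $(c,c)$ up to isometry. For $c=2$ it can be realized as $M_2(\Z)$ with $J=\det$. The identity component of $O(2,2)$ is covered by ${\rm SL}_2(\R)\times{\rm SL}_2(\R)$, and one obtains the standard parameterization by two points of the upper half-plane $\HH$ (see \cite[Proposition 2.7]{hloy}, \cite[Section 3]{cj}). Namely, every Narain lattice of signature $(2,2)$ is equivalent to a lattice $\Lambda(\rho,\sigma)$, with $\rho,\sigma\in\HH$, in which the matrix $m=(m_{ij})$ has:
\begin{equation}
\label{plpr}
\begin{split}
|p_L|^2 &= \frac{|m_{11}\sigma+m_{12}-\bar\rho\,(m_{21}\sigma+m_{22})|^2}{2\im\rho\,\im\sigma}, \\
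|p_R|^2 &= \frac{|m_{11}\sigma+m_{12}-\rho\,(m_{21}\sigma+m_{22})|^2}{2\im\rho\,\im\sigma}.
\end{split}
\end{equation}
The equivalence class is unchanged when either variable is moved by ${\rm SL}_2(\Z)$. It is also unchanged when $\rho$ and $\sigma$ are exchanged, as one sees by passing to the adjugate of $m$. Replacing $\sigma$ by $-\bar\sigma$, or $\rho$ by $-\bar\rho$, produces the parity image.

Let $\Gamma={\rm PGL}_2(\Z)$ act on $\HH$, the elements of determinant $-1$ acting anti-holomorphically. This is the Coxeter group generated by the reflections
$$ r_1(\sigma) = 1/\bar\sigma, \qquad r_2(\sigma) = 1-\bar\sigma, \qquad r_3(\sigma) = -\bar\sigma $$
in the sides of the triangle
$$ \mathcal{T} = \left\{ \sigma \in \HH \ \vert \ |\sigma| \geq 1, \ 0 \leq \re\sigma \leq 1/2 \right\}. $$
Hence every Narain lattice of signature $(2,2)$ is equivalent, up to parity, to some $\Lambda(\rho,\sigma)$ with $\rho,\sigma\in\mathcal{T}$. We shall use the following non-negative coordinates on $\mathcal{T}$, one for each side:
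\begin{equation}
\label{uvw}
u_\sigma = |\sigma|^2-1, \qquad v_\sigma = 1-2\re\sigma, \qquad w_\sigma = 2\re\sigma = 1-v_\sigma.
\end{equation}
We also write $y_\sigma = \im\sigma$, so that:
\begin{equation}
\label{height}
y_\sigma^2 \ = \ 1+u_\sigma-\tfrac14 w_\sigma^2.
\end{equation}

\subsection{Signature $(3,3)$}
\label{model3}

Let $E$ be an oriented Euclidean space of dimension four. The Hodge star splits $\ext E = E^+\oplus E^-$ into two eigenspaces of dimension three. This identifies $\ext E$ with $\R^{3,3}$, in such a way that $2\Delta(\omega)=|\omega|^2$ and $\omega\wedge\omega = 2J(\omega)\,{\rm vol}$. To a lattice $M\subset E$ one associates the Narain lattice:
\begin{equation}
\label{wedge}
\Lambda(M) \ = \ {\rm covol}(M)^{-1/2}\cdot \ext M.
\end{equation}
Its equivalence class does not change when $M$ is moved by an orientation-preserving similarity. We write $\Theta[M]$ for $\Theta_{\Lambda(M)}$. The next statement is a standard consequence of the Klein correspondence (compare \cite[Section 4]{cj}).

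\begin{lem}
\label{klein}
If $\Lambda(M)$ and $\Lambda(M')$ are equivalent up to parity, then $M'$ is similar to $M$ or to the dual lattice $M^*$.
\end{lem}

\begin{proof}
Scale both lattices to covolume one. A reflection of $E$ exchanges $E^+$ and $E^-$. After reflecting $M$ if necessary, we may therefore assume that $\ext M$ and $\ext M'$ differ by an element of $O(E^+)\times O(E^-)$. The four components of this group are represented by $\pm 1$ and $\pm *$, and $SO(E)$ maps onto the identity component. By unimodularity, $*\ext M$ is the Euclidean dual of $\ext M$, which is $\ext M^*$. So $\ext M' = \ext M''$, where $M''$ is a rotation of $M$ or of $M^*$.

It remains to see that $M'=M''$. The rational planes of a lattice correspond to the decomposable vectors of its exterior square. Hence $M'$ and $M''$ have the same rational planes, and therefore the same rational lines. A linear map taking $M'$ to $M''$ is then a real multiple of a rational automorphism of $M'\otimes\Q$. By the theory of elementary divisors, $M'$ has a basis $\{e_i\}$ such that $\{d_ie_i\}$ is a basis of $M''$, with real $d_i>0$. Equality of the exterior squares gives $d_id_j=1$ for all $i\neq j$. Thus every $d_i$ equals $1$.
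\end{proof}

\section{A Spectral Torelli Theorem in Signature $(2,2)$}
\label{two}

We first extract a list of invariants from the spectrum of $\Lambda(\rho,\sigma)$, where $\rho,\sigma\in\mathcal{T}$. We then show that these invariants determine the unordered pair $\{\rho,\sigma\}$.

\subsection{Vectors of Spin Zero}

For $\sigma\in\mathcal{T}$, let $\mathcal{L}_\sigma$ be the non-decreasing list of the numbers
$$ |m\sigma-n|^2 = (1+u_\sigma)m^2-w_\sigma mn+n^2, $$
where $\pm(m,n)$ runs over the primitive vectors of $\Z^2$ taken up to sign. Its first four entries are:
\begin{equation}
\label{list}
1, \qquad 1+u_\sigma, \qquad 1+u_\sigma+v_\sigma, \qquad 2+u_\sigma+w_\sigma.
\end{equation}
Indeed, these are the values at $(0,1)$, $(1,0)$, $(1,1)$ and $(1,-1)$. Every other primitive vector has $|mn|\geq2$ and $|m|\neq|n|$, and so has value at least $(|m|-|n|)^2+|mn|+u_\sigma \geq 3+u_\sigma$. In particular, the first three entries of $\mathcal{L}_\sigma$ determine $\sigma$. Put:
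$$ D_\sigma(s) = \sum_{\ell\in\mathcal{L}_\sigma} \ell^{-s}, \qquad \re s > 1. $$

\begin{lem}
\label{scalars}
The spin-zero spectrum of $\Lambda(\rho,\sigma)$ determines $y_\rho y_\sigma$ and the product $D_\rho D_\sigma$.
\end{lem}

\begin{proof}
A non-zero integral matrix of determinant zero is a positive integer multiple of a product $(k,l)^t(m,n)$ of two primitive vectors, which are unique up to a simultaneous change of sign. By $(\ref{plpr})$, this product has energy $|l\rho-k|^2|m\sigma+n|^2/(2y_\rho y_\sigma)$. The lowest positive energy in spin zero is therefore $1/(2y_\rho y_\sigma)$, and:
$$ \sum_{p\neq0,\ J(p)=0} \Delta(p)^{-s} \ = \ 2\,\zeta(2s)\,(2y_\rho y_\sigma)^s\, D_\rho(s)D_\sigma(s). $$
\end{proof}

\noindent This factorization of the scalar sector is well known; see \cite{harmonic} and \cite{cj}. The difficulty lies in separating the two factors.

\subsection{Vectors of Spin One}

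According to $(\ref{plpr})$, a matrix $g$ of determinant $\pm1$ has energy $\cosh d(\rho,g\sigma)$, where $d$ is the hyperbolic distance. Define:
\begin{equation}
\label{products}
U = u_\rho u_\sigma, \qquad V = v_\rho v_\sigma, \qquad W = w_\rho w_\sigma, \qquad
K = 2+u_\rho+u_\sigma-\tfrac12 W,
\end{equation}
and, for $g\in\Gamma$:
$$ f(g) \ = \ 2y_\rho y_\sigma\cosh d(\rho,g\sigma) - K. $$
Let $\mu_1\leq\mu_2$ be the two smallest of the three numbers $U,V,W$.

\begin{lem}
\label{spinone}
The following statements hold, all values being counted with multiplicity.
\begin{enumerate}
\item One has $f(1)=0$ and $f\geq0$.
\item The two smallest values of $f$ on the elements of determinant $-1$ are $\mu_1$ and $\mu_2$.
\item The second smallest value $\nu$ of $f$ on the elements of determinant $1$ is the least of the five numbers:
\begin{equation}
\label{five}
\begin{gathered}
U+W, \qquad U+V+u_\rho v_\sigma, \qquad U+V+v_\rho u_\sigma, \\
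V+W+2v_\rho w_\sigma, \qquad V+W+2w_\rho v_\sigma.
\end{gathered}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Represent $\sigma$ by the vector $\xi_\sigma=(|\sigma|^2,2\re\sigma,1)$ in the space of triples $(A,B,C)$, endowed with the pairing:
$$ \langle\xi,\xi'\rangle = AC'+A'C-\tfrac12BB'. $$
The reflections $r_1,r_2,r_3$ lift to the linear isometries taking $(A,B,C)$ to
$$ (C,B,A), \qquad (A-B+C,\,2C-B,\,C), \qquad (A,-B,C), $$
respectively. One has $2y_\rho y_\sigma\cosh d(\rho,g\sigma)=\langle\xi_\rho,g\xi_\sigma\rangle$, and for $g=1$ this equals $K$.

The linear forms $x_1=A-C$, $x_2=C-B$, $x_3=B$ take on $\xi_\sigma$ the values $(\ref{uvw})$. A direct substitution gives:
\begin{equation}
\label{step}
f(r_ig)-f(g) \ = \ x_i(\xi_\rho)\,x_i(g\xi_\sigma).
\end{equation}
In particular $f(r_1)=U$, $f(r_2)=V$ and $f(r_3)=W$. The three reflections send $(x_1,x_2,x_3)$ to
$$ (-x_1,\,x_2+x_1,\,x_3), \qquad (x_1+x_2,\,-x_2,\,x_3+2x_2), \qquad (x_1,\,x_2+2x_3,\,-x_3). $$
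By $(\ref{step})$, the values of $f$ on the five elements of length two are then the numbers $(\ref{five})$. Each of them is at least $\mu_1+\mu_2$.

If $r_ig$ is longer than $g$, the triangles $g\mathcal{T}$ and $\mathcal{T}$ lie on the same side of the mirror of $r_i$ \cite[\S5.13]{humphreys}. In this case the right side of $(\ref{step})$ is non-negative. Consequently, if $g$ has length at least two, $f(g)$ is at least the value of $f$ on the product of the last two letters of a reduced word for $g$. The three statements follow.
\end{proof}

\subsection{Recovering the Moduli}

\begin{prop}
\label{pair}
Let $\rho,\sigma,\rho',\sigma'\in\mathcal{T}$. Assume that the pairs $(\rho,\sigma)$ and $(\rho',\sigma')$ have the same invariants
$$ y_\rho y_\sigma, \quad D_\rho D_\sigma, \quad K, \quad \mu_1, \quad \mu_2, \quad \nu. $$
Then $\{\rho,\sigma\}=\{\rho',\sigma'\}$.
\end{prop}

\begin{proof}
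Order the pairs so that $u_\rho\leq u_\sigma$ and $u_{\rho'}\leq u_{\sigma'}$. The multisets of products $\mathcal{L}_\rho\mathcal{L}_\sigma$ and $\mathcal{L}_{\rho'}\mathcal{L}_{\sigma'}$ coincide. Comparing their second entries gives $u_\rho=u_{\rho'}$. Call this number $u$.

If $v_\rho=v_{\rho'}$, then $\rho=\rho'$. In this case $D_\sigma=D_{\sigma'}$, and so $\sigma=\sigma'$. By symmetry, we may assume from now on that:
$$ v_\rho=v, \qquad v_{\rho'}=v+\gamma, \qquad \gamma>0, \qquad v+\gamma\leq1. $$
Set $a=1+u$ and $\alpha=1+u+v$. By $(\ref{list})$, the list $\mathcal{L}_\rho$ begins with $1,a,\alpha$, and $\mathcal{L}_{\rho'}$ begins with $1,a,\alpha+\gamma$. The fourth entry $\beta=3+u-v$ of $\mathcal{L}_\rho$ satisfies:
\begin{equation}
\label{beta}
\beta \ > \ 2+u \ \geq \ \alpha+\gamma.
\end{equation}
The leading term of $D_\rho-D_{\rho'}$ is a positive multiple of $\alpha^{-s}$. The identity
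$$ (D_\rho-D_{\rho'})\,D_\sigma \ = \ D_{\rho'}\,(D_{\sigma'}-D_\sigma) $$
shows that the same is true of $D_{\sigma'}-D_\sigma$. Hence, in the first place where the lists $\mathcal{L}_{\sigma'}$ and $\mathcal{L}_\sigma$ differ, the former has the entry $\alpha$ and the latter has a larger entry. This place is the second or the third.

\medskip
\noindent{\bf Case 1: the first difference is in the third place.}
Then $|\sigma|^2=|\sigma'|^2$. Call this number $b$, so that $b\geq a$. Put $x=\re\rho$ and $z=\re\sigma'$. We have $\re\rho'<x$ and $\re\sigma<z$. Equality of the invariants $K$ reads $x\re\sigma=z\re\rho'$. There is therefore $\lambda\in[0,1)$ with:
$$ \re\rho'=\lambda x, \qquad \re\sigma=\lambda z. $$
The equation $y_\rho y_\sigma=y_{\rho'}y_{\sigma'}$ becomes
$$ (a-x^2)(b-\lambda^2z^2) = (a-\lambda^2x^2)(b-z^2), $$
which reduces to $az^2=bx^2$. The third entries of $\mathcal{L}_\rho$ and $\mathcal{L}_{\sigma'}$ are both $\alpha$, so $a-2x=b-2z$. One obtains:
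$$ (\sqrt b-\sqrt a)(\sqrt b+\sqrt a) \ = \ 2(z-x) \ = \ (\sqrt b-\sqrt a)\,\frac{2x}{\sqrt a}. $$
Since $\sqrt b+\sqrt a\geq2$ and $2x/\sqrt a\leq1$, we must have $b=a$, and then $z=x$. Thus $\sigma'=\rho$ and $\sigma=\rho'$, as required.

\medskip
\noindent{\bf Case 2: the first difference is in the second place.}
We show that this cannot happen. Write:
$$ u_{\sigma'}=u+v, \qquad u_\sigma=u+v+\delta, \qquad v_\sigma=\varepsilon, \qquad v_{\sigma'}=\kappa, $$
with $\delta>0$. The list $\mathcal{L}_\sigma$ begins with $1,\ \alpha+\delta,\ \alpha+\delta+\varepsilon$. The list $\mathcal{L}_{\sigma'}$ begins with $1,\ \alpha,\ \alpha+\kappa$, and its fourth entry is at least $\alpha+1\geq\alpha+\gamma$.

Remove the three products $1\cdot1$, $a\cdot1$, $\alpha\cdot1$ from $\mathcal{L}_\rho\mathcal{L}_\sigma$, and the three products $1\cdot1$, $a\cdot1$, $1\cdot\alpha$ from $\mathcal{L}_{\rho'}\mathcal{L}_{\sigma'}$. The smallest remaining entries agree:
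$$ \min(\alpha+\delta,\ \beta) \ = \ \min(\alpha+\gamma,\ \alpha+\kappa,\ a\alpha). $$
In view of $(\ref{beta})$, this says:
\begin{equation}
\label{first}
\delta \ = \ \min(\gamma,\ \kappa,\ u\alpha).
\end{equation}
In particular $u>0$. If $\delta=\kappa$, we can also remove $1\cdot(\alpha+\delta)$ and $1\cdot(\alpha+\kappa)$, obtaining:
$$ \min\left(\alpha+\delta+\varepsilon,\ a(\alpha+\delta),\ \beta\right) \ = \ \min(\alpha+\gamma,\ a\alpha). $$
The last two numbers on the left exceed the right side. Therefore:
\begin{equation}
\label{second}
\delta=\kappa \quad\Longrightarrow\quad \delta+\varepsilon=\min(\gamma,\ u\alpha).
\end{equation}

We turn to the invariants of spin $\pm1$. For the two pairs, the products $(\ref{products})$ are:
\begin{align*}
U&=u(u+v+\delta), & V&=v\varepsilon, & W&=(1-v)(1-\varepsilon),\\
U'&=u(u+v), & V'&=(v+\gamma)\kappa, & W'&=(1-v-\gamma)(1-\kappa).
\end{align*}
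Thus $U-U'=u\delta>0$, while equality of the invariants $K$ gives:
\begin{equation}
\label{kequal}
W-W'=2\delta>0.
\end{equation}
It follows that $\mu_1\leq\min(U',W')<\min(U,W)$. Consequently:
$$ \mu_1=V \ < \ \mu_2=\min(U,W). $$
There are two possibilities.

\medskip
\noindent{\bf Case 2a: $U\leq W$.}
Here $U'<U=\mu_2$, so $U'=\mu_1=V$ and $\min(V',W')=U$. The first of these equations is:
\begin{equation}
\label{veps}
v\varepsilon=u(u+v).
\end{equation}
Hence $v>0$ and $\varepsilon=u+u^2/v>u$.

Suppose that $W'=U$. For the primed pair, $(\ref{five})$ gives $\nu\leq U'+W'=U+V$. For the unprimed pair we have $W>W'=U>V$, together with $u_\rho v_\sigma>0$ and $v_\rho u_\sigma>0$. All five numbers $(\ref{five})$ then exceed $U+V$, a contradiction. So $V'=U$, that is:
\begin{equation}
\label{vkappa}
(v+\gamma)\kappa=u(u+v+\delta).
\end{equation}
Since $\gamma\geq\delta$, this gives $\kappa\leq u+u^2/(v+\delta)<\varepsilon$. Expanding $(\ref{kequal})$ and using $V'-V=u\delta$, we find:
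\begin{equation}
\label{gamma}
\gamma \ = \ (2+u)\delta+\varepsilon-\kappa \ > \ 2\delta.
\end{equation}

Consider now the three options in $(\ref{first})$. The option $\delta=\gamma$ is excluded by $(\ref{gamma})$. If $\delta=u\alpha$, then $\delta>u$, and hence $v+\gamma>u+v+\delta$. Equation $(\ref{vkappa})$ then gives $\kappa<u<\delta$, contrary to $(\ref{first})$.

Finally, if $\delta=\kappa$, then $\gamma>\delta+\varepsilon$ by $(\ref{gamma})$. From $(\ref{second})$ and $(\ref{veps})$ we get $\delta+\varepsilon=u\alpha=u+v\varepsilon$. As $\varepsilon>u$, this implies $\delta<v\varepsilon$. On the other hand, $(\ref{veps})$ and $(\ref{vkappa})$ give
$$ v\varepsilon=(v+\gamma-u)\,\delta<\delta, $$
because $v+\gamma\leq1$. This contradiction rules out Case 2a.

\medskip
\noindent{\bf Case 2b: $W<U$.}
Here $W'<W=\mu_2$, so $W'=V$, and both $U'$ and $V'$ are at least $W=V+2\delta$. It follows that $u\alpha>U'>\delta$ and $\kappa\geq V'>\delta$. By $(\ref{first})$, one has $\gamma=\delta$.

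Set $p=\varepsilon+\delta>0$. The equations $W-V=2\delta$ and $W'=V$ read:
\begin{equation}
\label{caseb}
v+p+\delta=1, \qquad 1-\kappa=v\varepsilon/p.
\end{equation}
Then $V'-W'=v+\delta+\kappa-1=\delta+v\delta/p$. This is at least $W-V=2\delta$, and so $v\geq p$.

We now compare heights. By $(\ref{caseb})$, we have $w_\rho=p+\delta$, $w_{\rho'}=p$, $w_\sigma=v+2\delta$ and $w_{\sigma'}=v\varepsilon/p$. Formula $(\ref{height})$ gives:
$$ 4(y_{\rho'}^2-y_\rho^2)=2p\delta+\delta^2>0, \qquad
4(y_\sigma^2-y_{\sigma'}^2)=4\delta-(v+2\delta)^2+\frac{v^2\varepsilon^2}{p^2}. $$
Substitute $4\delta=4\delta(v+p+\delta)$, and note that $2p\delta-\delta^2=p^2-\varepsilon^2$. One obtains:
$$ 4(y_\sigma^2-y_{\sigma'}^2)-4(y_{\rho'}^2-y_\rho^2) \ = \ (p^2-\varepsilon^2)\left(1-\frac{v^2}{p^2}\right) \ \leq \ 0. $$
Moreover, $4(y_{\sigma'}^2-y_\rho^2)=(1+v)^2-(1-\kappa)^2>0$. Therefore:
$$ \frac{y_\sigma^2}{y_{\sigma'}^2} \ \leq \ 1+\frac{y_{\rho'}^2-y_\rho^2}{y_{\sigma'}^2}
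\ < \ 1+\frac{y_{\rho'}^2-y_\rho^2}{y_\rho^2} \ = \ \frac{y_{\rho'}^2}{y_\rho^2}. $$
This contradicts $y_\rho y_\sigma=y_{\rho'}y_{\sigma'}$, and completes the proof.
\end{proof}

\noindent It only remains to keep track of parity.

\begin{proof}[Proof of Theorem \ref{mainA}]
Let $\Lambda$ and $\Lambda'$ have the same spectra in spins $0$ and $\pm1$. After replacing both by their parity images if necessary, we may assume that $\Lambda=\Lambda(\rho,\sigma)$ with $\rho,\sigma\in\mathcal{T}$. By Lemma \ref{spinone}, the lowest energy in spin $1$ is at most the lowest energy in spin $-1$.

The lattice $\Lambda'$ is equivalent to some $\Lambda(\rho',\sigma')$ with $\rho',\sigma'\in\mathcal{T}$, or to the parity image of such a lattice. In the second case the opposite inequality holds as well, and so $\mu_1=0$ for the pair $(\rho',\sigma')$. One of the points $\rho',\sigma'$ then lies on a side of $\mathcal{T}$ and is fixed by a reflection in $\Gamma$. This makes $\Lambda(\rho',\sigma')$ equivalent to its own parity image. In both cases, therefore, $\Lambda'$ is equivalent to $\Lambda(\rho',\sigma')$.

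By Lemmas \ref{scalars} and \ref{spinone}, the hypotheses of Proposition \ref{pair} are satisfied. Hence $\{\rho,\sigma\}=\{\rho',\sigma'\}$, and the two lattices are equivalent.
\end{proof}

\section{Explicit Description of the Isospectral Families}
\label{three}

\subsection{A Relation Among Six Theta Functions}

We use the notation of section \ref{model3}. The following identity expresses a classical fact: each point of a split quadric surface lies on exactly one line of each ruling.

\begin{lem}
\label{six}
Let $P\oplus Q$ be a lattice in $E$, where $P$ and $Q$ have rank two and need not be orthogonal. Let $P_1,P_2,P_3$ and $Q_1,Q_2,Q_3$ be the sublattices of index two in $P$ and $Q$, respectively. Set $A_i=P_i\oplus Q$ and $B_j=2P\oplus Q_j$. Then:
\begin{equation}
\label{relation}
\Theta[A_1]+\Theta[A_2]+\Theta[A_3] \ = \ \Theta[B_1]+\Theta[B_2]+\Theta[B_3].
\end{equation}
\end{lem}

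\begin{proof}
Rescale so that the lattices $A_i$ have covolume $1$. The lattices $B_j$ then have covolume $4$, and $(\ref{wedge})$ gives:
$$ \Lambda(A_i) = 2\ext P\,\oplus\,(P_i\otimes Q)\,\oplus\,\ext Q, \qquad
\Lambda(B_j) = 2\ext P\,\oplus\,(P\otimes Q_j)\,\oplus\,\ext Q. $$
An element of $P\otimes Q$ reduces modulo $2$ to a tensor of rank $0$, $1$ or $2$. In these three cases it belongs, respectively, to three, one or none of the lattices $P_i\otimes Q$. The same count holds for the lattices $P\otimes Q_j$. So each vector of $\ext E$ contributes equally to the two sides of $(\ref{relation})$.
\end{proof}

\subsection{The Lattices $M_+$ and $M_-$}

Let $R=\Z[\sqrt2]$. Embed $R^2$ in $E=\R^4$ by $(x,y)\mapsto(x,\bar x,y,\bar y)$. Fix an orientation of $E$, and give $E$ the diagonal metric with entries $t_1,t_2,t_3,t_4$. The two maps
$$ \iota(x,y)=(x,-y), \qquad \varpi(x,y)=(\sqrt2\,x,\sqrt2\,y) $$
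act on $E$ as ${\rm diag}(1,1,-1,-1)$ and $\sqrt2\cdot{\rm diag}(1,-1,1,-1)$. For every $t$, both are orientation-preserving similarities. With $M_\pm$ as in $(\ref{mpm})$, we set $\Lambda_\pm(t)=\Lambda(M_\pm)$.

\begin{prop}
\label{iso}
For every $t\in\R_{>0}^4$ one has $\Theta[M_+]=\Theta[M_-]$.
\end{prop}

\begin{proof}
Consider the four elements of $R^2$:
$$ e_1=(1,\,2+\sqrt2), \qquad e_2=(0,\,2\sqrt2), \qquad e_3=(\sqrt2,\,2), \qquad e_4=(0,\,4). $$
We apply Lemma \ref{six} with $P=\langle e_1,e_2\rangle$ and $Q=\langle e_3,e_4\rangle$. The six lattices are:
\begin{align*}
A_1&=\langle e_1,\,2e_2,\,e_3,\,e_4\rangle, & B_1&=\langle 2e_1,\,2e_2,\,e_3,\,2e_4\rangle,\\
A_2&=\langle e_1+e_2,\,2e_2,\,e_3,\,e_4\rangle, & B_2&=\langle 2e_1,\,2e_2,\,e_3+e_4,\,2e_4\rangle,\\
A_3&=\langle 2e_1,\,e_2,\,e_3,\,e_4\rangle, & B_3&=\langle 2e_1,\,2e_2,\,2e_3,\,e_4\rangle.
\end{align*}
The two similarities act by:
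\begin{align*}
\iota e_1&=e_1-e_2-e_4, & \iota e_2&=-e_2, & \iota e_3&=e_3-e_4, & \iota e_4&=-e_4,\\
\varpi e_1&=e_2+e_3, & \varpi e_2&=e_4, & \varpi e_3&=2e_1-e_4, & \varpi e_4&=2e_2.
\end{align*}
It follows that:
$$ \iota A_1=A_2, \qquad \iota B_1=B_2, \qquad \varpi A_3=B_3. $$
Relation $(\ref{relation})$ thus reduces to $2\,\Theta[A_1]=2\,\Theta[B_1]$.

By $(\ref{mpm})$, the lattice $M_+$ has the basis
$$ (1,\,2+\sqrt2), \quad (0,\,4\sqrt2), \quad (\sqrt2,\,2), \quad (0,\,4), $$
so $M_+=A_1$. The lattice $M_-$ has the basis
$$ (\sqrt2,\,2+2\sqrt2), \quad (0,\,4), \quad (1,\,\sqrt2), \quad (0,\,4\sqrt2), $$
which $\varpi$ sends to $2e_1,\,2e_2,\,e_3,\,2e_4$. Hence $\varpi M_-=B_1$, and the statement follows.
\end{proof}

\subsection{Inequivalence}

We begin with one explicit value of the parameter.

\begin{lem}
\label{example}
Let $t^0=\left(120+40\sqrt2,\ 120-40\sqrt2,\ 5+2\sqrt2,\ 5-2\sqrt2\right)$. Then $\Lambda_+(t^0)$ and $\Lambda_-(t^0)$ are not equivalent up to parity.
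\end{lem}

\begin{proof}
By the norm of a vector we mean its squared length. Write $E=E_x\oplus E_y$ for the orthogonal splitting into the $x$-plane and the $y$-plane. Both $M_+$ and $M_-$ project onto $X=R\subset E_x$, and both meet $E_y$ in $Y=4R$. In the bases $\{1,\sqrt2-1\}$ and $\{4,4(\sqrt2-1)\}$, the norm forms of $X$ and $Y$ are:
$$ 80\,(3m^2-2mn+5n^2), \qquad 32\,(5m^2-2mn+7n^2). $$
In each of these reduced forms, the two smallest non-zero values are distinct and are attained only at the basis vectors, up to sign. The basis vectors are not orthogonal. Hence the only isometries of $X$ and of $Y$ are $\pm1$.

A vector of $M_\pm$ outside $Y$ has norm at least $240$. So the first two successive minima of $M_\pm$ are the norms $160$ and $224$, and the vectors attaining them generate $Y$.

The dual lattice $M_-^*$ meets $E_x$ in $X^*$, whose successive minima are $3/1120$ and $5/1120$. It projects onto $Y^*\subset E_y$, whose minimum is $5/1088>5/1120$. The ratio of the first two successive minima is therefore $5/3$ for $M_-^*$, whereas it is $7/5$ for $M_+$. These two lattices are not similar.

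A similarity from $M_+$ to $M_-$ would be an isometry preserving $Y$. It would then preserve $E_x$ and the projection $X$, and so it would act as $\pm1$ on each of the two planes. Applied to $(1,2+\sqrt2)\in M_+$, this gives $\pm(2+\sqrt2)\equiv\sqrt2$ modulo $4R$, which is false for both signs. The statement now follows from Lemma \ref{klein}.
\end{proof}

\noindent We pass to general parameters, and treat all $c\geq3$ at the same time. Let $k=\lfloor c/3\rfloor$, and fix a Narain lattice $\Lambda_0$ of signature $(c-3k,c-3k)$, which is zero if $c=3k$. For a sign vector $s\in\{+,-\}^k$ and a parameter $\mathbf{t}=(t^{(1)},\dots,t^{(k)})\in\R_{>0}^{4k}$, put:
$$ \Lambda_s(\mathbf{t}) \ = \ \Lambda_{s_1}(t^{(1)})\oplus\cdots\oplus\Lambda_{s_k}(t^{(k)})\oplus\Lambda_0. $$

\begin{prop}
\label{generic}
For every $\mathbf{t}$, the $2^k$ lattices $\Lambda_s(\mathbf{t})$ are isospectral. For $\mathbf{t}$ outside a locally finite union of proper closed real-analytic subsets of $\R_{>0}^{4k}$, no two of them are equivalent up to parity.
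\end{prop}

\begin{proof}
The theta function is multiplicative under direct sums, so the first statement follows from Proposition \ref{iso}.

Identify $\Lambda_\pm(t)$ with the fixed abelian group $\ext M_\pm$. The spin does not depend on $t$. The covolume of $M_\pm$ is $128\sqrt{t_1t_2t_3t_4}$. In the Pl\"ucker coordinates $\omega_{ij}$ of $\ext\R^4$, the energy is therefore given by:
\begin{equation}
\label{energy}
2\Delta_t(\omega) \ = \ \frac1{128}\sum_{i<j}\frac{t_it_j}{\sqrt{t_1t_2t_3t_4}}\ \omega_{ij}^2.
\end{equation}
In this way each $\Lambda_s(\mathbf{t})$ becomes a fixed group $L_s$, with a fixed spin form and an energy form $\Delta_{\mathbf{t}}$ depending analytically on $\mathbf{t}$.

Let $s\neq s'$, and let $g\colon L_s\to L_{s'}$ be an isomorphism which preserves or reverses the spin form. The set $S_g$ of those $\mathbf{t}$ for which $g$ preserves $\Delta_{\mathbf{t}}$ is closed and real-analytic. Over a compact set of parameters the positive definite forms $\Delta_{\mathbf{t}}$ are uniformly comparable, so only finitely many $S_g$ meet that set. We have to show that each $S_g$ is a proper subset.

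Suppose that $g$ preserves $\Delta_{\mathbf{t}}$ for all $\mathbf{t}$. Then it also preserves the derivative of $\Delta_{\mathbf{t}}$ with respect to $t^{(i)}_1$. In $(\ref{energy})$, the variable $t_1$ occurs in every term with exponent $\pm1/2$. The derivative is thus a quadratic form whose radical is precisely the sum of the summands other than the $i$-th. Taking orthogonal complements for the spin form, we see that $g$ maps the $i$-th summand of $L_s$ onto the $i$-th summand of $L_{s'}$. Choosing $i$ with $s_i\neq s'_i$ and setting $t^{(i)}=t^0$, we contradict Lemma \ref{example}.
\end{proof}

\noindent The case $c=3$ of Proposition \ref{generic} is Theorem \ref{mainB}.

\begin{rem} \
\begin{enumerate}
\item The families are three-dimensional in $\mathcal{M}_3$. Indeed, the form $(\ref{energy})$ determines the ratios of the $t_i$, and $O(3,3;\Z)$ is countable.
\item Rational theories are dense among the examples. Take $t=(\lambda^2,\bar\lambda^2,\mu^2,\bar\mu^2)$ with $\lambda,\mu\in\Q(\sqrt2)^\times$. Then $M_\pm$ have rational Gram matrices and rational covolume, so all energies in $\Lambda_\pm(t)$ are rational. Such $t$ are dense in $\R_{>0}^4$.
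\item The primitive vectors of spin zero in $\ext M$ correspond to the oriented two-dimensional subtori of $E/M$. The flat four-tori $E/M_+$ and $E/M_-$ therefore have the same multiset of areas of two-dimensional subtori.
\end{enumerate}
\end{rem}

\noindent Combining Proposition \ref{generic} with Theorem \ref{mainA} and the case $c=1$ of section \ref{review}, we arrive at the answer to the problem stated in the introduction.

\begin{teo} {\rm (Isospectrality of Narain Lattices)}
The torus partition function separates the points of the Narain moduli space $\mathcal{M}_c$ if and only if $c\leq2$. For every $c\geq3$ there are continuous families of sets of $2^{\lfloor c/3\rfloor}$ isospectral Narain lattices, no two of which are equivalent up to parity.
\end{teo}

\section{Appendix: Metrics and B-Fields}

We translate the pair $\Lambda_\pm(t)$ into the usual sigma-model parameters. Let $M\subset E$ have covolume one and a positively oriented basis $f_0,f_1,f_2,f_3$. Write $f_i=b_if_0+f_i^\perp$ for $i=1,2,3$, with $f_i^\perp$ orthogonal to $f_0$. Define a positive definite matrix $G$ by:
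$$ (G^{-1})_{ij} = |f_0|^2\,\langle f_i^\perp,f_j^\perp\rangle. $$
Consider the vector
$$ \omega = f_0\wedge(n_1f_1+n_2f_2+n_3f_3)+m_1\,f_2\wedge f_3+m_2\,f_3\wedge f_1+m_3\,f_1\wedge f_2. $$
Splitting it into its components in $f_0\wedge E$ and in $\ext(f_0^\perp)$, one finds:
$$ J(\omega)=n\cdot m, \qquad 2\Delta(\omega)=G^{-1}(n+m\times b)+G(m). $$
This is the lattice of momenta of a three-torus with metric $G$ and B-field $m\mapsto m\times b$.

Normalize $t$ by $128\sqrt{t_1t_2t_3t_4}=1$. In $M_\pm$, take $f_0=(0,4)$ and $f_1=(0,4\sqrt2)$. For $f_2$ and $f_3$, take the basis vectors with $x=1$ and $x=\sqrt2$ listed in the proof of Proposition \ref{iso}. The two bases define the same orientation of $E$. Put:
\begin{align*}
\beta &= \sqrt2\ \frac{t_3-t_4}{t_3+t_4}, \\
q(n) &= 16\,(t_3+t_4)\left( t_1(n_2+\sqrt2\,n_3)^2+t_2(n_2-\sqrt2\,n_3)^2 \right).
\end{align*}
The two isospectral backgrounds are then:
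\begin{align*}
G_+^{-1}(n) &= 2048\,t_3t_4\left(n_1+\frac{n_2}4\right)^2+q(n), &
b_+ &= \left(\beta,\ \frac{\beta+2}4,\ \frac12\right),\\
G_-^{-1}(n) &= 2048\,t_3t_4\left(n_1+\frac{n_2}4+\frac{n_3}2\right)^2+q(n), &
b_- &= \left(\beta,\ \frac\beta4,\ \frac{\beta+1}2\right).
\end{align*}

\end{document}
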